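\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\Ge}{\epsilon}
\newcommand{\GG}{\Gamma}

\title{A short proof of the optimal error estimates for analytic continuation in the upper half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ lie in the unit ball of the Hardy space $H^2(\HH_+)$ and have $L^2$ norm at most $\Ge$ on a curve $\GG$. Grabovsky and Hovsepyan found the largest possible size of $|f(z)|$, up to a constant factor, both for interior curves and for a boundary interval. We prove each of their two estimates in a few lines from Cauchy's formula and the Cauchy--Schwarz inequality, without convex duality or spectral theory. Both constants improve. In the interior case $3/2$ becomes $(1+\sqrt2)/2$, which is best possible. As a supplement, we adapt the boundary argument to prove the power law that they conjectured for interior curves.
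\end{abstract}

\section{Introduction}

The frequency response of a causal system is analytic in the upper half-plane $\HH_+$, but it can be measured only on a limited set $\GG$ and with limited accuracy. The difference $f$ of two functions fitting the same measurements is small on $\GG$, and the size of $f(z)$ is the uncertainty of extrapolation to the point $z$. Grabovsky and Hovsepyan \cite{GH} estimated this uncertainty under the constraints $\|f\|_{H^2}\le1$ and $\|f\|_{L^2(\GG)}\le\Ge$. For an interior curve they showed that a multiple of the solution $u$ of an integral equation on $\GG$ is the worst case, up to a factor $3/2$. For $\GG=[-1,1]$ they obtained an explicit sharp bound of order $\Ge^{\gamma(z)}$.

Their proof of the interior estimate applies convex duality with two Lagrange multipliers and combines the bounds given by two choices of the multipliers. It also needs a formula for $u(z)$, which is derived from eigenfunction expansions in an auxiliary Hilbert space. The shorter proof in \cite{GH2} gets that formula by pairing the equation with $u$, and keeps the duality argument. Brown and Grabovsky \cite{BG} treat a related problem by a Kuhn--Tucker theorem and an auxiliary quadratic minimization. The boundary estimate is proved in \cite{GH} by lowering an interior segment to the real axis, establishing convergence of the resolvents, and solving the limiting singular equation through the spectral representation of the finite Hilbert transform.

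We observe that no optimization problem has to be solved. Pairing the integral equation with $f$ itself writes $f(z)$ as a sum of two inner products, and each constraint bounds one of them. This proves the interior estimate. The closest earlier idea is Miller's least squares method \cite{Miller}, which merges two constraints into a single quadratic one at the price of a factor $\sqrt2$. By leaving the two terms separate we skip that reduction and obtain the best constant.

For the boundary estimate we divide $f$ by an elementary function of modulus $\Ge$ on $[-1,1]$ and $1$ on the rest of the line, and bound the quotient at $z$ by its $H^2$ norm. This multiplier goes back to Carleman \cite{Carleman} and Goluzin and Krylov \cite{GK}. With the maximum principle it gives the usual proof of the three-lines theorem (see \cite{Tref}), and it is a factor of the maximizer found in \cite{GH}. Akopyan \cite{Ak1,Ak2} has obtained sharp two-constants inequalities for boundary data in weighted $L^p$ spaces, so in the boundary case we offer only a short derivation and claim no new inequality.

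Section~\ref{sec:main} contains the statements. The two estimates are proved in Sections~\ref{sec:int} and~\ref{sec:bdry}, which do not depend on the remaining arguments. Section~\ref{sec:const} shows that the interior constant is sharp, and Section~\ref{sec:sing} recovers the singular equation of \cite{GH} with its solution. Section~\ref{sec:power} proves the conjectured power law.

\section{Main Results}\label{sec:main}

\noindent\textbf{Notation:} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\RR)$, linear in the first argument. The Hardy space $H^2=H^2(\HH_+)$ is identified, through boundary values, with a closed subspace of $L^2(\RR)$. A subscript $\GG$ refers to $L^2(\GG,|d\tau|)$. We call $f\in H^2$ \emph{admissible} if
\[
\|f\|\le1,\qquad \|f\|_\GG\le\Ge.
\]
The relation $A\lesssim B$ means that $A\le CB$ for small $\Ge$, with $C$ depending only on $\GG$ and $z$, and $A\simeq B$ means $A\lesssim B\lesssim A$.

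For $z\in\HH_+$ let $p_z(\zeta)=i/(\zeta-\bar z)$. Cauchy's formula in $H^2$ \cite{Koosis} reads
\begin{equation}\label{cauchy}
2\pi f(z)=(f,p_z),\qquad f\in H^2.
\end{equation}
In particular $\|p_z\|^2=2\pi p_z(z)=\pi/\Im z$, and so
\begin{equation}\label{point}
|f(z)|\le\frac{\|f\|}{\sqrt{4\pi\Im z}}.
\end{equation}

\subsection{Interior}

Let $\GG\subset\HH_+$ be a compact simple smooth ($C^1$) curve. For $v\in L^2(\GG)$ put
\begin{equation}\label{Kdef}
(\CK v)(\zeta)=\frac1{2\pi}\int_\GG\frac{i\,v(\tau)}{\zeta-\bar\tau}\,|d\tau|,\qquad\zeta\in\HH_+.
\end{equation}

\begin{theorem}[Interior]\label{th:int}
Let $z\in\HH_+\setminus\GG$ and $\Ge>0$. The equation
\begin{equation}\label{inteq}
\CK u+\Ge^2u=p_z
\end{equation}
has a unique solution $u\in L^2(\GG)$, and the same equation extends $u$ to a function in $H^2$. The function
\[
M_{\Ge,z}(\zeta)=u(\zeta)\min\left\{\frac1{\|u\|},\frac{\Ge}{\|u\|_\GG}\right\}
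\]
is admissible, and every admissible $f$ satisfies
\begin{equation}\label{intbound}
|f(z)|\le\kappa\,M_{\Ge,z}(z),\qquad\kappa=\frac{1+\sqrt2}{2}.
\end{equation}
\end{theorem}

Since $\kappa<3/2$, this contains \cite[Theorem~2.1]{GH}. We prove it in Section~\ref{sec:int}. No constant below $\kappa$ works for all $\GG$, $z$ and $\Ge$ (Section~\ref{sec:const}).

The dependence of the bound on $\Ge$ can also be found. The unbounded component $\Omega$ of $\HH_+\setminus\GG$ is doubly connected. Hence there are $r\in(0,1)$ and a conformal map $\Phi$ of $\Omega$ onto $\{r<|w|<1\}$, with $|\Phi|\to1$ at $\RR\cup\{\infty\}$ and $|\Phi|\to r$ at $\GG$.

\begin{theorem}[Power law]\label{th:power}
Let $z\in\Omega$, and let $\theta=\ln|\Phi(z)|/\ln r\in(0,1)$, which is the harmonic measure of $\GG$ in $\Omega$ at $z$. Then
\[
M_{\Ge,z}(z)\simeq\Ge^{\theta},\qquad\|u\|_\GG\simeq\Ge\|u\|\simeq\Ge^{\theta-1}.
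\]
\end{theorem}

The proof is in Section~\ref{sec:power}.

\begin{remark}\mbox{}
\begin{enumerate}
\item The power law and the relation $\|u\|_\GG\simeq\Ge\|u\|$ are conjectured in \cite{GH}. They are derived in \cite[Theorem~2.4]{GH} from conjectural asymptotics of the eigenvalues and eigenfunctions of $\CK$, which we neither use nor prove. For a horizontal segment, $\theta$ appears in \cite{GH} as an upper bound on the exponent. The power law for circles is proved in \cite{GH2}.
\item If $\GG$ is an arc, then $\Omega=\HH_+\setminus\GG$. If $\GG$ is closed and surrounds $z$, then Cauchy's formula on $\GG$ gives $|f(z)|\lesssim\Ge$.
\end{enumerate}
\end{remark}

\subsection{Boundary}

Now let $\GG=[-1,1]$. This interval subtends the angle $\pi\gamma(z)$ at the point $z=z_r+iz_i\in\HH_+$, where
\begin{equation}\label{gamma}
\gamma(z)=-\frac1\pi\arg\frac{z+1}{z-1}
=\frac1\pi\left(\arctan\frac{z_r+1}{z_i}-\arctan\frac{z_r-1}{z_i}\right)\in(0,1).
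\end{equation}
Arguments and logarithms take their principal values.

\begin{theorem}[Boundary]\label{th:bdry}
Let $z\in\HH_+$ and $\Ge\in(0,1)$. Every admissible $f$ satisfies
\begin{equation}\label{bdrybound}
|f(z)|\le\frac{\Ge^{\gamma(z)}}{\sqrt{2\pi z_i}}.
\end{equation}
Moreover, if
\[
W(\zeta)=\Ge\,\frac{p_z(\zeta)}{\|p_z\|_\GG}\exp\left(\frac i\pi\ln\Ge\,\ln\frac{1+\zeta}{1-\zeta}\right),
\]
then $\sqrt{\gamma(z)}\,W$ is admissible and attains \eqref{bdrybound} up to the factor $\sqrt2$.
\end{theorem}

This contains \cite[Theorem~2.7]{GH}, which has the same exponent and the same $W$, with the larger constant $3/\sqrt{\pi z_i\gamma(z)}$. We prove it in Section~\ref{sec:bdry}.

\section{Bounding the extrapolation error}

\subsection{Proof of Theorem~\ref{th:int}}\label{sec:int}

The restriction map $R:H^2\to L^2(\GG)$ is bounded by \eqref{point}. Its adjoint is given by \eqref{Kdef}, because \eqref{cauchy} yields
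\[
2\pi(R^*v)(\zeta)=(R^*v,p_\zeta)=(v,p_\zeta)_\GG=2\pi(\CK v)(\zeta).
\]
Thus $\CK$ acts on $L^2(\GG)$ as $RR^*\ge0$, and \eqref{inteq} has a unique solution $u$. It is nonzero, and $\Ge^{-2}(p_z-R^*u)\in H^2$ extends it.

Pairing \eqref{inteq} in $H^2$ with an arbitrary $f\in H^2$ gives
\begin{equation}\label{key}
2\pi f(z)=(f,u)_\GG+\Ge^2(f,u).
\end{equation}
Put $a=\|u\|_\GG$ and $b=\Ge\|u\|$. Then $M_{\Ge,z}=\Ge u/\max\{a,b\}$, which is plainly admissible. Apply \eqref{key} to $u$, and then to an admissible $f$, using the Cauchy--Schwarz inequality on each term:
\begin{equation}\label{two}
2\pi u(z)=a^2+b^2,\qquad 2\pi|f(z)|\le\Ge(a+b).
\end{equation}
With $t=\min\{a,b\}/\max\{a,b\}$ we conclude that
\[
\frac{|f(z)|}{M_{\Ge,z}(z)}\le\frac{(a+b)\max\{a,b\}}{a^2+b^2}=\frac{1+t}{1+t^2}\le\kappa,
\]
since $\kappa(1+t^2)-(1+t)=\kappa\,(t+1-\sqrt2)^2$.\qed

\subsection{Sharpness of the constant}\label{sec:const}

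The constant $\kappa$ is approached on short segments, where $\CK$ is nearly of rank one. Fix $t=\sqrt2-1$ and $\delta\in(0,1)$, and take
\[
\GG=[i,i+\ell],\qquad\Ge^2=\frac{\delta^2\ell}{4\pi}.
\]
Let $P$ be the orthogonal projection of $H^2$ onto the span of the unit vector $e_1=p_i/\sqrt\pi$. On $H^2$ we have $\CK g=(2\pi)^{-2}\int_\GG(g,p_\tau)p_\tau|d\tau|$, so $(4\pi/\ell)\CK\to P$ in operator norm as $\ell\to0$. Therefore
\begin{equation}\label{limits}
\frac{\ell}{4\pi}u\to v:=(P+\delta^2)^{-1}p_z,\qquad
\frac{\|g\|_\GG}{\Ge}\to\frac{\|Pg\|}{\delta},
\end{equation}
the second limit being uniform for $g$ in bounded subsets of $H^2$.

For $z=iy$ with $y>1$, the ratio $\|p_z-Pp_z\|/\|Pp_z\|$ equals $(y-1)/(2\sqrt y)$. Choose $y$ so that it equals $t\delta$. Then, for some $A>0$ and some unit vector $e_2\perp e_1$,
\[
p_z=A(e_1+t\delta e_2),\qquad v=A\left(\frac{e_1}{1+\delta^2}+\frac{t\,e_2}{\delta}\right).
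\]
The function $f=(1-\delta)(\delta e_1+e_2)$ has $\|f\|<1$ and $\|Pf\|<\delta$, so it is admissible for small $\ell$. By \eqref{limits},
\[
\lim_{\ell\to0}\frac{|f(z)|}{M_{\Ge,z}(z)}
=\frac{(f,p_z)}{(v,p_z)}\max\left\{\|v\|,\frac{\|Pv\|}{\delta}\right\}.
\]
As $\delta\to0$, the numerator, the denominator and the maximum are asymptotic to $A\delta(1+t)$, $A^2(1+t^2)$ and $A/\delta$. The right-hand side thus tends to $(1+t)/(1+t^2)=\kappa$.

\section{Proof of Theorem~\ref{th:bdry}}

\subsection{The bound and the maximizer}\label{sec:bdry}

Let
\[
G_\Ge(\zeta)=\Ge\exp\left(\frac i\pi\ln\Ge\,\ln\frac{1+\zeta}{1-\zeta}\right),\qquad\zeta\in\HH_+.
\]
Since $\arg\frac{1+\zeta}{1-\zeta}=\pi(1-\gamma(\zeta))$, we have $|G_\Ge(\zeta)|=\Ge^{\gamma(\zeta)}$. So $G_\Ge$ and $1/G_\Ge$ are bounded and analytic, with $|G_\Ge|=\Ge$ on $(-1,1)$ and $|G_\Ge|=1$ on $\RR\setminus[-1,1]$. If $f$ is admissible, then $f/G_\Ge\in H^2$ and
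\[
\|f/G_\Ge\|^2\le\Ge^{-2}\|f\|_\GG^2+\|f\|^2\le2.
\]
Inequality \eqref{point} for $f/G_\Ge$ now gives \eqref{bdrybound}.

Conversely, $F=G_\Ge p_z/\|p_z\|$ is admissible, because of the boundary values of $|G_\Ge|$, and $|F(z)|=\Ge^{\gamma(z)}/\sqrt{4\pi z_i}$. Finally, by \eqref{gamma},
\[
\|p_z\|_\GG^2=\int_{-1}^1\frac{dx}{(x-z_r)^2+z_i^2}=\gamma(z)\|p_z\|^2,
\]
so $F=\sqrt{\gamma(z)}\,W$.\qed

\subsection{The singular equation and its solution}\label{sec:sing}

The proof above does not use the singular equation of \cite[Section~6]{GH}, but the results about it are easily recovered. The argument of Section~\ref{sec:int} applies unchanged to $\GG=[-1,1]$, since $R$ is still bounded. By the Sokhotski--Plemelj formula, \eqref{inteq} becomes
\[
\left(\frac12+\Ge^2\right)u(x)+\frac{i}{2\pi}\,\mathrm{p.v.}\!\int_{-1}^1\frac{u(y)\,dy}{x-y}=p_z(x),\qquad x\in(-1,1),
\]
and \eqref{intbound} gives \cite[Theorem~6.1]{GH}. The solution is
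\[
u=\Ge^{-2}\,\overline{G_\delta(z)}\,G_\delta\,p_z,\qquad\delta=\frac{\Ge}{\sqrt{1+\Ge^2}}.
\]
Indeed, the right-hand side of \eqref{key} equals $\Ge^2(f/G_\delta,u/G_\delta)$, which for this $u$ is $G_\delta(z)(f/G_\delta,p_z)=2\pi f(z)$. Only one $u\in H^2$ can satisfy \eqref{key} for all $f$, because its right-hand side is an inner product.

\section{Justification of the power law for interior curves}\label{sec:power}

We prove Theorem~\ref{th:power} by repeating Section~\ref{sec:bdry} with $\Phi^n$ in place of $G_\Ge$, where $r^n\simeq\Ge$. Since $\Phi^n$ need not be analytic across $\GG$, we correct it with the orthogonal projection $P_+:L^2(\RR)\to H^2$. This is the idea behind Faber polynomials \cite{Faber}; see \cite{RTW} for its use with doubly connected domains.

In this section only, we need Calder\'on's theorem \cite{Calderon} (see also \cite{David}): \emph{if $\GG$ is a compact simple smooth $C^1$ curve and $\psi\in L^2(\GG)$, then
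\[
(\mathcal C\psi)(\zeta)=\int_\GG\frac{\psi(\tau)}{\tau-\zeta}\,|d\tau|
\]
has nontangential limits almost everywhere on each side of $\GG$, and their $L^2(\GG)$ norms are at most $C_\GG\|\psi\|_\GG$.}

\subsection{Cauchy's formula in $\Omega$}

By reflection, $\Phi$ extends analytically across $\RR$, where $|\Phi|=1$. The following covering argument, in the manner of Painlev\'e, spares us a discussion of its boundary values on $\GG$.

\begin{lemma}\label{lem:rep}
For every integer $n$ there is $\phi_n\in L^\infty(\GG)$ with $|\phi_n|\le r^n$ such that, for all $f\in H^2$,
\begin{equation}\label{rep}
\Phi^nf=P_+(\Phi^nf)+\mathcal C(\phi_nf)\qquad\text{in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Cut $\GG$ into $N$ arcs of equal length $h$, with $N$ large. Let $D_j$ be the closed disc of radius $h$ about the midpoint of the $j$th arc, and let $U=\bigcup_jD_j$. Let $\mu_N$ be the measure $\Phi^n\,d\tau/(2\pi i)$ on $\Omega\cap\partial U$, oriented as part of the boundary of $\Omega\setminus U$. For every continuous $g$ on $\mathbb C$, as $N\to\infty$,
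\[
\left|\int g\,d\mu_N\right|\le(r^n+o(1))\sum_{j=1}^Nh\max_{D_j}|g|\longrightarrow r^n\int_\GG|g|\,|d\tau|.
\]
Hence a subsequence of $\mu_N$ converges weak-$*$ to a measure $\phi_n|d\tau|$ on $\GG$ with $|\phi_n|\le r^n$.

Fix $\zeta\in\Omega$, and let $f=p_w$ with $w\in\HH_+$. Then $\Phi^nf$ is analytic across $\RR$ and vanishes at infinity. For large $N$, Cauchy's formula in $\Omega\setminus U$ gives
\[
\Phi(\zeta)^nf(\zeta)=\frac1{2\pi i}\int_\RR\frac{\Phi(x)^nf(x)}{x-\zeta}\,dx+\int\frac{f(\tau)}{\tau-\zeta}\,d\mu_N(\tau).
\]
The first term is $P_+(\Phi^nf)(\zeta)$ by \eqref{cauchy}. Passing to the limit proves \eqref{rep} for $f=p_w$. These functions span a dense subspace of $H^2$, again by \eqref{cauchy}, and each term of \eqref{rep}, evaluated at $\zeta$, is a bounded linear functional of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:power}}

Let $S(\Ge)$ be the supremum of $|f(z)|$ over admissible $f$, so that $S(\Ge)\simeq M_{\Ge,z}(z)$ by Theorem~\ref{th:int}. For $\Ge\le1$ choose $n\ge0$ with $r^{n+1}<\Ge\le r^n$. Then $|\Phi(z)|^n=r^{n\theta}\simeq\Ge^\theta$.

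If $f$ is admissible, then \eqref{point} and Lemma~\ref{lem:rep} with exponent $-n$ give
\[
|\Phi(z)|^{-n}|f(z)|\lesssim\|f\|+r^{-n}\|f\|_\GG\le2.
\]
Hence $S(\Ge)\lesssim\Ge^\theta$.

For the lower bound let $F=P_+(\Phi^np_z)$, so that $\|F\|\le\|p_z\|$. By Lemma~\ref{lem:rep},
\[
F=\Phi^np_z-\mathcal C(\phi_np_z)\qquad\text{in }\Omega.
\]
Approach $\GG$ nontangentially from $\Omega$. Since $F$ is continuous in $\HH_+$ and $|\Phi|\to r$, Calder\'on's theorem gives
\[
\|F\|_\GG\le(1+C_\GG)\,r^n\|p_z\|_\GG\lesssim\Ge.
\]
Thus a fixed multiple of $F$ is admissible. Also $|F(z)|\ge r^{n\theta}p_z(z)-O(r^n)$, and $\theta<1$. Therefore $M_{\Ge,z}(z)\simeq S(\Ge)\simeq\Ge^\theta$.

It remains to estimate $a=\|u\|_\GG$ and $b=\Ge\|u\|$. By what we have proved and by \eqref{two}, there are $c,C>0$ such that for small $\Ge$
\[
2\pi S(\Ge)\ge c\,\Ge^\theta,\qquad
\max\{a,b\}\le\frac{2\pi M_{\Ge,z}(z)}{\Ge}\le C\Ge^{\theta-1}.
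\]
Fix $s>0$. Applying \eqref{key} to all $f$ with $\|f\|\le1$ and $\|f\|_\GG\le s\Ge$, we get $2\pi S(s\Ge)\le\Ge(sa+b)$. So $sa+b\ge cs^\theta\Ge^{\theta-1}$ for small $\Ge$, whence
\[
sa\ge(cs^\theta-C)\,\Ge^{\theta-1},\qquad b\ge(cs^\theta-Cs)\,\Ge^{\theta-1}.
\]
Since $0<\theta<1$, the first coefficient is positive for a large $s$ and the second for a small $s$. Thus $a\simeq b\simeq\Ge^{\theta-1}$.\qed

\end{document}
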